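\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{On large solutions of Schr\"odinger systems with cubic dissipative
nonlinearities: sharp decay and failure of the logarithmic gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We determine the optimal decay rate of arbitrarily large localized solutions
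for a class of cubic dissipative Schr\"odinger systems on the line. The class
contains $i\pa_tu+\frac12\pa_x^2u=\lambda|u|^2u$ for every $\im\lambda<0$.
Every solution is eventually bounded by $C_*t^{-1/2}$, with $C_*$ independent
of the data. It decays like $(t\log t)^{-1/2}$ away from a compact set of
velocities of Hausdorff dimension less than one. This exceptional set can be
non-empty: for attractive $\lambda$ with weak damping, we construct smooth
compactly supported data whose solutions are asymptotically self-similar and
decay exactly like $t^{-1/2}$.

%==================================================================
\section{Introduction}

We study the large-time behavior of solutions to
\begin{equation}\label{nls}
\left\{\begin{array}{ll}
i\pa_tu_j+\dfrac1{2m_j}\pa_x^2u_j=F_j(u),& t>0,\ x\in\R,\ j=1,\dots,N,\\[2mm]
u(0,x)=\varphi(x),& x\in\R.
\end{array}\right.
\end{equation}
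Here $m_j\in\R\setminus\{0\}$, and each $F_j$ is a homogeneous polynomial of
degree three in $(u,\overline u)$. For dissipative $F$, small solutions decay
faster than free ones. We ask what happens when the data are large.

The basic example is
\begin{equation}\label{single}
i\pa_tu+\tfrac12\pa_x^2u=\lambda|u|^2u,\qquad \im\lambda<0 .
\end{equation}
Shimomura \cite{Shim} proved that small localized solutions satisfy
\begin{equation}\label{loggain}
\|u(t)\|_{L^\infty}=O\bigl((t\log t)^{-1/2}\bigr)\qquad(t\to\infty).
\end{equation}
Katayama, Li and Sunagawa \cite{KLS} and Kim \cite{Kim} obtained a logarithmic
gain for systems. A typical cubic case is
\begin{equation}\label{two}
\left\{\begin{array}{l}
i\pa_tu_1+\frac1{2m}\pa_x^2u_1=\lambda_1|u_1|^2u_1+\nu_1\overline{u_1}^2u_2,\\[1mm]
i\pa_tu_2+\frac1{6m}\pa_x^2u_2=\lambda_2|u_2|^2u_2+\nu_2u_1^3,
\end{array}\right.
\end{equation}
where $\im\lambda_j<0$ and $\nu_1=\kappa\overline{\nu_2}$ for some $\kappa>0$.
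Li and Sunagawa \cite{LS} then found general structural conditions which imply
\eqref{loggain} for small data and which allow derivatives in $F$; see also the
survey \cite{LNSS}. For large data, the known results on \eqref{single} fall
into two groups.

\begin{itemize}
\item[(i)] Under the \emph{strong dissipative condition}
$|\re\lambda|\le\sqrt3\,|\im\lambda|$, Kita and Shimomura \cite{KS} proved
\eqref{loggain} for all $\varphi\in H^1$ with $x\varphi\in L^2$ (see also
\cite{HLN}). The condition makes $\|(x+it\pa_x)u\|_{L^2}$ non-increasing, and
the argument rests on this fact.

\item[(ii)] Without that condition, Cazenave and Naumkin \cite{CN} obtained
\eqref{loggain} for a special class of non-vanishing, rapidly oscillating
data. For general large data, the work of Gerelmaa, Kita and Sato \cite{GKS}
and of Kita, Miyazaki and Sato \cite{KMS} gives a uniform $H^1$-bound and
$\|u(t)\|_{L^2}=O((\log t)^{-1/3})$. To our knowledge, even the free rate
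$O(t^{-1/2})$ in $L^\infty$ has remained open in this generality.
\end{itemize}

In this paper we show that the free rate holds for all large localized
solutions of a class of systems containing \eqref{single} and \eqref{two}, and
that the logarithm is gained outside a thin set of velocities. We also show that
\eqref{loggain} is false for large data in general, already for
\eqref{single}. Thus the hypothesis on $\lambda$ in \cite{KS} cannot be weakened
to $\im\lambda<0$.

%==================================================================
\section{Main Results}

We regard $\C^N$ as a real Euclidean space with
$z\cdot w=\re\sum_jz_j\overline{w_j}$. Derivatives of maps on $\C^N$ are real
derivatives. We put $M=\mathrm{diag}(m_j)$, $\jb{x}=(1+|x|^2)^{1/2}$ and
$H^{0,1}=\{\phi:\jb{x}\phi\in L^2\}$. Our conditions are the following, where $c$
is a positive constant.
\begin{itemize}
\item[(a)] $F(e^{i\theta M}z)=e^{i\theta M}F(z)$ for $\theta\in\R$, $z\in\C^N$.
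\item[(b)] There is a positive diagonal matrix $A=\mathrm{diag}(A_j)$ such that
$\im\sum_jA_jF_j(z)\overline{z_j}\le-c|z|^4$ for $z\in\C^N$.
\item[(c)] $F_j=m_j^{-1}\pa H/\pa\overline{z_j}-iG_j$, where $H$ is a real
homogeneous quartic polynomial and
\[
w\cdot G'(z)w\ge c\sum_j|z_j|^2|w_j|^2\qquad(z,w\in\C^N).
\]
\end{itemize}
The first two are the conditions (a) and (b$_1$) of \cite{LS} for
nonlinearities without derivatives, with $A$ diagonal. The third says that $F$
consists of a Hamiltonian part and a monotone damping. \emph{Neither the sign nor
the size of $H$ is restricted.} Under (a) and (b), every $\varphi\in H^{0,1}$
generates a global solution $u$ (see Section~\ref{sec_pre}). A constant is
called \emph{universal} if it depends only on $M$ and $F$.

\begin{thm}\label{thm1}
Assume (a), (b) and (c). There is a universal constant $C_*$ such that, for
every $\varphi\in H^{0,1}$,
\[
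\|u(t)\|_{L^\infty}\le\frac{C_*}{\sqrt t}\qquad(t\ge T).
\]
The time $T$ depends only on $M$, $F$ and an upper bound for
$\|\varphi\|_{H^{0,1}}$.
\end{thm}

\begin{thm}\label{thm2}
Assume (a), (b) and (c). There are universal constants $C_{**},c_*,L>0$ and
$d_*<1$ with the following property. For every $\varphi\in H^{0,1}$ there is a
compact set $\Sigma\subset\R$ of Hausdorff dimension at most $d_*$ such that
\begin{itemize}
\item[\rm(1)] for each closed set $\Gamma\subset\R\setminus\Sigma$,
\quad$\displaystyle\limsup_{t\to\infty}\sqrt{t\log t}\,
\sup_{x/t\in\Gamma}|u(t,x)|\le C_{**}$;
\item[\rm(2)] for each $y\in\Sigma$ and all $t\ge T$,
\quad$\displaystyle\max_{|x-ty|\le L\sqrt t}|u(t,x)|\ge c_*t^{-1/2}$.
\end{itemize}
In particular, either \eqref{loggain} holds, or
$c_*\le\sqrt t\,\|u(t)\|_{L^\infty}\le C_*$ for all $t\ge T$.
\end{thm}

The second alternative does occur.

\begin{thm}\label{thm3}
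There is $a_0>0$ such that the following holds if $\re\lambda<0$ and
$a:=\im\lambda/\re\lambda\in(0,a_0)$. There exist $\Omega>0$, a smooth even
function $\Phi$ with $\Phi(0)\ne0$ and $\Phi(\pm\infty)=0$, and
$\varphi\in C_c^\infty(\R)$, such that the solution of \eqref{single} with
$u(0)=\varphi$ satisfies
\[
u(t-1,x)=t^{-\frac12+i\Omega}\,e^{i\frac{x^2}{2t}}\,
\Phi\Bigl(\frac x{\sqrt t}\Bigr)+o(t^{-1/2})\quad\text{in }L^\infty(\R_x)
\]
as $t\to\infty$. Hence $\sqrt t\,\|u(t)\|_{L^\infty}\to\|\Phi\|_{L^\infty}>0$
and $\Sigma=\{0\}$. Moreover $|\im\lambda|\,\|\Phi\|_{L^\infty}^2\to3/8$ as
$a\to0$.
\end{thm}

\begin{rmk}
The solution in Theorem~\ref{thm3} is a soliton that slowly loses mass. The
constant $3/8$ agrees with the formal adiabatic law for solitons under
two-photon absorption (cf.\ \cite{KM,Sil}). Replacing $\varphi$ by
$\mu\varphi(\mu x)$ with $\mu$ small, we see that \eqref{loggain} fails for data
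which are arbitrarily small in any given unweighted space $H^k$, $k\ge0$.
\end{rmk}

\begin{rmk}
We do not determine the exact set of $\lambda$ for which $\Sigma$ is always
empty. In particular, we do not know whether it contains all $\lambda$ with
$\re\lambda>0>\im\lambda$. We do not claim that the solution in
Theorem~\ref{thm3} is stable, and we do not treat nonlinearities with
derivatives.
\end{rmk}

\begin{ex}\label{ex1}
Let $H$ be any real homogeneous quartic polynomial invariant under
$e^{i\theta M}$, and let $G_j=\gamma_j|z_j|^2z_j$ with $\gamma_j>0$. Then (a)
and (c) hold. The invariance gives
$\im\sum_jm_j\overline{z_j}\,\pa H/\pa\overline{z_j}=0$, so (b) holds with
$A=M^2$. The choice $N=1$, $m_1=1$, $H=\frac12(\re\lambda)|z|^4$ covers
\eqref{single} for every $\im\lambda<0$.
\end{ex}

\begin{ex}
In \eqref{two}, we can arrange $\nu_1=9\overline{\nu_2}$ by multiplying $u_2$ by
a positive constant. The system then has the form of Example~\ref{ex1}, with
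\[
H=\tfrac m2(\re\lambda_1)|z_1|^4+\tfrac{3m}2(\re\lambda_2)|z_2|^4
+\tfrac{2m}3\re(\nu_1\overline{z_1}^3z_2).
\]
\end{ex}

Section~\ref{sec_pre} introduces a seminorm which measures the gradient of the
rescaled solution averaged over intervals of length $R$. On a bounded time
interval it is small for any solution, once $R$ is large.
Section~\ref{sec_mass} contains the main new inequality, which controls the
energy produced by the damping. In Section~\ref{sec_apriori} we show that the
seminorm contracts, so that $R$ can be reduced to a universal size. The theorems
are proved in Section~\ref{sec_proof}, and the profile $\Phi$ is constructed in
the appendix. The letters $C$, $c$ denote varying positive universal constants,
and subscripts indicate further dependence.

%==================================================================
\section{Preliminaries}\label{sec_pre}

Put $B=\frac i2M^{-1}$. Both $B$ and $AB$ are skew-symmetric. We recall the
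Strichartz estimate (see \cite{Caz}): if $\pa_t\phi=B\pa_x^2\phi+h$ on a time
interval starting at $t_0$, then on that interval
\begin{equation}\label{stri}
\|\phi\|_{L^\infty L^2\cap L^8L^4\cap L^4L^\infty}
\le C\bigl(\|\phi(t_0)\|_{L^2}+\|h\|_{L^{4/3}L^1}\bigr).
\end{equation}
By (b), $\int u\cdot Au\,dx$ is non-increasing. So the standard $L^2$-theory
\cite{Tsu,Caz} gives a unique global solution in
$C_tL^2\cap L^4_{\rm loc}L^\infty$. Put $Ju=(x+itM^{-1}\pa_x)u$. Condition (a)
gives $|JF(u)|\le C|u|^2|Ju|$ (see \cite[Lemma~3.1]{LS}). Hence $Ju\in C_tL^2$,
and on bounded time intervals $\|Ju\|_{L^2}$ is bounded in terms of
$\|\varphi\|_{H^{0,1}}$.

Define $v$ and $V$ by
\[
u(t,x)=t^{-1/2}e^{iM\frac{x^2}{2t}}\,v\Bigl(-\frac1t,\frac xt\Bigr)
=t^{-1/2}e^{iM\frac{x^2}{2t}}\,V\Bigl(t,\frac x{\sqrt t}\Bigr).
\]
Then $v=v(s,y)$ belongs to $C((-\infty,0);H^1)$, and by (a) it solves
\begin{equation}\label{veq}
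v_s=Bv_{yy}+g\,f(v),\qquad g=\frac1{|s|},\qquad f=-iF=-B\nabla H-G .
\end{equation}
Solutions of \eqref{veq} will always be continuous with values in $H^1$. The
equation is invariant under $v\mapsto v(\mu^2s,y_0+\mu y)$. This replaces $V(t)$
by a translate of $V(t/\mu^2)$. Our first goal is to bound $V$ in $L^\infty$.

For a function $k$ we write $k_K=Kk(K\,\cdot)$. Fix a real even Schwartz
function $p$ whose Fourier multiplier equals $1$ on $[-1,1]$ and vanishes
outside $[-2,2]$. Set $P_K\phi=p_K*\phi$ and $Q_K=P_{2K}-P_K$ for real $K>0$.
We also set
\[
\|\phi\|_{(K)}=\sup_{|I|=K}\|\phi\|_{L^2(I)},
\]
where $I$ runs over intervals. A \emph{weight of scale $K$} is a function
$\chi(y)=\jb{(y-y_0)/K}^{-2}$. It satisfies $|\chi'|\le\chi/K$, and
$\sup_{y_0}\int\chi|\phi|^2$ is comparable with $\|\phi\|_{(K)}^2$. For
$K'\ge K$ we have
\begin{equation}\label{cover}
\|\phi\|_{(K)}\le\|\phi\|_{(K')}\le C(K'/K)^{1/2}\|\phi\|_{(K)}.
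\end{equation}
Convolution with an $L^1$ function is bounded for these norms. If $K\ge1$, $k$
is a Schwartz function and $\chi$ has scale $K$, convolution with $k_K$ is also
uniformly bounded on $L^2(\chi\,dy)$. In particular, if $\phi$ has spectrum in
$[-4K,4K]$, then $\phi=P_{4K}\phi$ gives
\begin{equation}\label{bern}
\|\phi\|_{L^\infty}\le CK^{1/2}\|\phi\|_{(1)},\qquad
\int\chi|\phi'|^2\le CK^2\int\chi|\phi|^2 .
\end{equation}
Similarly $\|Q_K\phi\|_{(K)}\le CK^{-1}\|Q_K\phi'\|_{(K)}$. For $R\ge1$ we define
\[
[\phi]_R=R^{-1/2}\|P_R\phi'\|_{(R)}
+\sup_{K\ge R}R^{-1/6}K^{-1/3}\|Q_K\phi'\|_{(K)} .
\]

\begin{lem}\label{lem_norm}
Let $\phi\in H^1$, $K\ge R\ge1$, $R'\ge\max\{1,R/2\}$ and $\mu>0$. Then
\begin{gather}
K^{-1}\|P_K\phi'\|_{(K)}+\|\phi-P_K\phi\|_{(K)}\le CK^{-1/2}[\phi]_R,\label{n2}\\
K^{-1}\|P_K\phi'\|_{L^\infty}+\|\phi-P_K\phi\|_{L^\infty}
\le C(R/K)^{1/6}[\phi]_R,\label{ninf}\\
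[\phi]_R\le CR^{-1/2}\|\phi'\|_{L^2},\qquad[\phi]_{R'}\le C[\phi]_R,\label{nR}\\
[\phi(\mu\,\cdot)]_R\le C\max\{\mu^{1/6},\mu^2\}\,[\phi]_R.\label{ndil}
\end{gather}
\end{lem}

\begin{proof}
We may assume $[\phi]_R=1$. Let $n$ be the least integer with $2^nR\ge2K$. From
$P_K=P_K(P_R+\sum_{0\le l<n}Q_{2^lR})$ and \eqref{cover} we get
\begin{equation}\label{naux}
\|P_K\phi'\|_{(R)}\le CR^{1/6}K^{1/3},\qquad
\|P_K\phi'\|_{(K)}\le CK^{1/2}\sum_{l\ge0}2^{-l/6}.
\end{equation}
Together with $\phi-P_K\phi=\sum_{l\ge0}Q_{2^lK}\phi$ and \eqref{bern}, this
gives \eqref{n2} and \eqref{ninf}. For frequencies $K'\le R$ we insert $P_{4R}$
and find
\begin{equation}\label{nlow}
\|P_{K'}\phi'\|_{(R)}+\|Q_{K'}\phi'\|_{(R)}\le CR^{1/2}.
\end{equation}
The first part of \eqref{nR} is clear, and the second follows from \eqref{naux}
and \eqref{nlow}. Finally,
\[
\|Q_K(\phi(\mu\,\cdot))'\|_{(K)}=\mu^{1/2}\|Q_{K/\mu}\phi'\|_{(\mu K)},\qquad
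\|P_R(\phi(\mu\,\cdot))'\|_{(R)}=\mu^{1/2}\|P_{R/\mu}\phi'\|_{(\mu R)} .
\]
For $\mu\le1$, the definition and the first part of \eqref{naux} bound these by
$C\mu^{1/6}R^{1/6}K^{1/3}$ and $C\mu^{1/6}R^{1/2}$. For $\mu\ge1$,
\eqref{cover} and \eqref{nlow} give the same bounds with $\mu^{7/6}$ in place of
$\mu^{1/6}$.
\end{proof}

The errors caused by frequency truncation will be measured by
\[
\omega_K(y)=\Bigl(\int K\jb{Kh}^{-4}\,|v(y-h)-P_Kv(y)|^2\,dh\Bigr)^{1/2}.
\]
Let $\|\cdot\|$ be any of the translation invariant norms of Lebesgue type used
below, with exponents at least $2$. Minkowski's inequality gives
\begin{equation}\label{mink}
\|\omega_K\|\le C\bigl(\|v-P_Kv\|+K^{-1}\|P_Kv_y\|\bigr).
\end{equation}
Hence, for $K\ge R$,
\begin{equation}\label{om}
\|\omega_K\|_{(K)}\le CK^{-1/2}[v]_R,\qquad
\|\omega_K\|_{L^\infty}\le C(R/K)^{1/6}[v]_R .
\end{equation}

\begin{lem}\label{lem_comm}
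Let $[v]_R\le1$, $K\ge R$ and $U=P_Kv$. Let $k$ be a real Schwartz function with
$\int k=0$. Then, pointwise, $|k_K*v|\le C_k\omega_K$ and
\[
|P_Kf(v)-f(U)|+|k_K*f(v)-f'(U)(k_K*v)|\le C_k\jb{U}\omega_K^2 .
\]
\end{lem}

\begin{proof}
Fix $y$ and put $d(h)=v(y-h)-U(y)$. Then $\int p_Kd\,dh=0$ and
$\int k_Kd\,dh=k_K*v(y)$. The first claim follows by the Schwarz inequality. By
\eqref{ninf} we have $|d(h)|\le C\jb{Kh}$, so
\[
f(v(y-h))=f(U(y))+f'(U(y))d(h)+O\bigl(\jb{U(y)}\jb{Kh}|d(h)|^2\bigr).
\]
Integrate this against $p_K$ and $k_K$.
\end{proof}

The next lemma is a form of the usual reduction to an ordinary differential
equation along rays (cf.\ \cite{KLS,LS}). Put $\tau=-\log|s|=\log t$ and
\[
\mathrm{osc}(s,y)=\sup_{|h|\le|s|^{1/2}}|v(s,y+h)-v(s,y)| .
\]

\begin{lem}\label{lem_ray}
Let $v$ solve \eqref{veq} with $|v|\le C_0$. For each fixed $y$ there is a
locally Lipschitz function $\nu(\tau)\ge0$ such that
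\[
|\nu-(v\cdot Av)^{1/2}|\le C\,\mathrm{osc},\qquad
\frac{d\nu}{d\tau}\le-c\nu^3+C\,\mathrm{osc}\quad\text{a.e.},
\]
where $C$ depends also on $C_0$.
\end{lem}

\begin{proof}
Take $0\le k\in C_c^\infty(-1,1)$ with $\int k=1$, and put
$\beta=k_{|s|^{-1/2}}*v$. Then $|\beta-v|\le\mathrm{osc}$. The derivatives
$\pa_s$ and $\pa_y^2$ of the kernel have mean zero and $L^1$-norm $O(1/|s|)$.
Hence $\pa_\tau\beta=f(\beta)+O(\mathrm{osc})$. Set
$\nu=(\beta\cdot A\beta)^{1/2}$ and use (b), which reads
$Az\cdot f(z)\le-c|z|^4$.
\end{proof}

%==================================================================
\section{Dissipation of the local mass}\label{sec_mass}

Let $v$ solve \eqref{veq} with $[v(s)]_R\le1$. Put
\[
U=P_Rv,\qquad\rho=U\cdot AU,\qquad q=-2AU\cdot BU_y .
\]
Then $\rho_s+q_y=2gAU\cdot P_Rf(v)$. Since $\omega_R\le C$, condition (b),
Lemma~\ref{lem_comm} and Young's inequality yield
\begin{equation}\label{mass}
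\rho_s+q_y\le g\,(-c\rho^2+C\omega_R^2).
\end{equation}
We draw two conclusions from this. The first is that the mean density becomes
small, whatever its initial size. For $0<\theta\le1$ we write
\[
I_\theta=[-2,-\theta^2],\qquad
\|\phi\|_{r,r';K}=\sup_{|I|=K}\|\phi\|_{L^r(I_\theta;L^{r'}(I))}
\quad(1\le r,r'\le\infty).
\]

\begin{lem}\label{lem_mean}
For $0<\theta\le1$ and $\mu>0$ there are $\Theta>2$ and $R_1\ge1$ with the
following property. If $R\ge R_1$ and $[v(s)]_R\le1$ on $[-\Theta,-\theta^2]$,
then
\[
\|P_Kv\|_{\infty,2;K}^2+\|P_Kv\|_{4,4;K}^4\le\mu K\qquad(K\ge R).
\]
\end{lem}

\begin{proof}
Let $\chi$ have scale $R$. Put $\alpha=R^{-1}\int\chi\rho$ and
$\beta=R^{-1}\int\chi\rho^2$, so that $\alpha^2\le\pi\beta$. By \eqref{mass} and
\eqref{om},
\[
\alpha'\le-cg\beta+CR^{-1}\alpha^{1/2}+CgR^{-2}
\le-\tfrac c2g\beta+C_{\theta,\Theta}R^{-1}.
\]
Thus $\tilde\alpha=\alpha-C_{\theta,\Theta}R^{-1}(s+\Theta)$ satisfies
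$\tilde\alpha'\le-cg\max\{\tilde\alpha,0\}^2$. We integrate this from $-\Theta$,
and then integrate the displayed inequality over $I_\theta$. The result is
\[
\sup_{I_\theta}\alpha+\int_{I_\theta}\beta\,ds
\le\frac C{\log(\Theta/2)}+\frac{C_{\theta,\Theta}}R .
\]
Choose $\Theta$ and then $R_1$ large. This proves the case $K=R$. The general
case follows by covering with intervals of length $R$, since $P_Kv-P_Rv$ is
$O(1)$ in $L^\infty$ and $O(R^{-1/2})$ in $\|\cdot\|_{(R)}$.
\end{proof}

The second conclusion is the key point. In the energy identity the damping
contributes a good term controlling $\rho_y^2+q^2$ and a bad term of size
$\rho^3$. The two have the same scaling, and the coefficient of the bad one may
be arbitrarily large. In \cite{KMS} the bad term is absorbed by adding a
multiple of the total mass to the energy. That multiple depends on the size of
the solution, and we need an inequality in which no constant does. We obtain it
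by using the local mass at many scales together. The local mass increases with
the scale, while the fluxes at different scales are almost orthogonal. Put
\[
\mm(s,y)=\int_{y-1}^{y+1}\rho(s,y')\,dy',\qquad\eta(s)=\min\{s+2,1\}.
\]

\begin{lem}\label{lem_key}
Let $\rho\ge0$ and $q$ be bounded $C^1$ functions on $[-2,s_1]\times\R$ with
$\rho_s+q_y\le-c\rho^2+1$. For each $\eps>0$ there is $C_\eps$, depending only
on $\eps$ and $c$, such that
\[
\int\eta^2\chi\mm^2\rho\,dy\,\Big|_{s=s_1}+\iint\eta^2\chi\mm^2\rho^2
\le\eps\iint\eta^2\chi q^2+C_\eps\iint\chi\rho^2
\]
for every weight $\chi$ of scale $R\ge C_\eps$. The double integrals are over
$[-2,s_1]\times\R$.
\end{lem}

\begin{proof}
Fix an even $\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on
$[-1,1]$. For $2\le\ell\le R$ put
\[
\alpha_\ell=\psi(\cdot/\ell)*\rho,\qquad\beta_\ell=\psi(\cdot/\ell)*\rho^2,\qquad
q_\ell=\ell^{-1}\psi'(\cdot/\ell)*q .
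\]
Then $\pa_s\alpha_\ell\le|q_\ell|-c\beta_\ell+4\ell$ and
$\alpha_\ell^2\le4\ell\beta_\ell$. Multiplying by $\eta^2\alpha_\ell^2/\ell$, we
get
\[
\pa_s\frac{\eta^2\alpha_\ell^3}{3\ell}+c\,\frac{\eta^2\alpha_\ell^2\beta_\ell}\ell
\le\frac{\eta\alpha_\ell^2}\ell\bigl(\eta|q_\ell|+\alpha_\ell\bigr)+4\alpha_\ell^2
\le\frac c2\,\frac{\eta^2\alpha_\ell^2\beta_\ell}\ell
+C(\eta^2q_\ell^2+\alpha_\ell^2).
\]
If $|y'-y|\le\ell/2$, then $\alpha_\ell(y')\ge\mm(y)$ and
$\chi(y')\ge c\chi(y)$. By Fubini's theorem,
\[
\frac1\ell\int\chi\alpha_\ell^3\ge c\int\chi\mm^2\rho,\qquad
\frac1\ell\int\chi\alpha_\ell^2\beta_\ell\ge c\int\chi\mm^2\rho^2 .
\]
So the left-hand side of the asserted inequality is at most
\begin{equation}\label{onescale}
C\iint\eta^2\chi q_\ell^2+C\ell^2\iint\chi\rho^2 ,
\end{equation}
with $C$ independent of $\ell$.

Now let $\ell=2,4,\dots,2^n$, where $2^n\le R$. Since $\psi'$ has mean zero,
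$\sum_\ell|\widehat{\psi'}(\ell\,\cdot)|^2\le C$. On an interval $I$ of length
$R$, $q_\ell$ depends only on the values of $q$ on the concentric interval $5I$.
Plancherel's theorem therefore gives
$\sum_\ell\int_Iq_\ell^2\le C\int_{5I}q^2$, and so
$\sum_\ell\int\chi q_\ell^2\le C\int\chi q^2$. Averaging \eqref{onescale} over
$\ell$ gives the bound $\frac Cn\iint\eta^2\chi q^2+C4^n\iint\chi\rho^2$. Take
$n\ge C/\eps$.
\end{proof}

We shall combine this lemma with the elementary inequality
\begin{equation}\label{gn}
\int\chi\rho|\phi|^2\le\eps\int\chi|\phi_y|^2
+C_\eps\int\chi(1+\mm^2)|\phi|^2 .
\end{equation}
To prove it, use
$\|\phi\|_{L^\infty(I)}^2\le\|\phi\|_{L^2(I)}^2+2\|\phi\|_{L^2(I)}\|\phi_y\|_{L^2(I)}$
and $\int_I\rho\le\min_I\mm$ on unit intervals $I$, and sum.

%==================================================================
\section{A priori estimate}\label{sec_apriori}

This section is devoted to the following contraction property.

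\begin{prp}\label{prp}
Assume (a), (b), (c), and let $\eps_1\in(0,1)$. For every sufficiently small
$\delta>0$ there are $\Theta_1>1$ and $R_0\ge1$, independent of the solution,
such that for $R\ge R_0$ and $t_1>0$,
\[
\sup_{t_1/\Theta_1\le t\le t_1}[V(t)]_R\le\delta
\qquad\text{implies}\qquad[V(t_1)]_R\le\eps_1\delta .
\]
\end{prp}

We choose the constants in the order $\theta,\delta,\Theta,R_0$, and we put
$\Theta_1=\Theta\theta^{-2}$. Constants denoted by $C$ do not depend on any of
them. By scaling we may assume $t_1=\theta^{-2}$. Since
$v(-1/t,y)=V(t,\sqrt t\,y)$, \eqref{ndil} gives
\begin{equation}\label{hyp}
[v(s)]_R\le C\delta\ \text{ on }[-\Theta,-1],\qquad
[v(s)]_R\le C_\theta\delta\le1\ \text{ on }[-\Theta,-\theta^2].
\end{equation}
We take $\Theta$ and $R_0\ge1/\delta$ so large that Lemma~\ref{lem_mean} yields
\begin{equation}\label{small}
\|P_Kv\|_{\infty,2;K}^2+\|P_Kv\|_{4,4;K}^4\le\delta^3K\qquad(K\ge R).
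\end{equation}
It suffices to prove
\begin{equation}\label{goal}
[v(-\theta^2)]_R^2\le C\delta^2+C_\theta\delta^3 .
\end{equation}
Indeed, if $C_\theta\delta\le1$, then \eqref{goal} and \eqref{ndil} give
$[V(t_1)]_R\le C\theta^{1/6}\delta$, and we fix $\theta$ so that
$C\theta^{1/6}\le\eps_1$.

The proof of \eqref{goal} has three parts. Throughout, $K\ge R$, $U=P_Kv$,
$\omega=\omega_K$, $\Lambda=R^{1/3}K^{2/3}$, and $\chi$ is a weight of scale $K$.
By \eqref{om},
\begin{equation}\label{om2}
\|\omega\|_{\infty,2;K}\le C_\theta\delta K^{-1/2},\qquad
\omega^2\le C_\theta\delta^2\Lambda/K\le1\quad\text{on }I_\theta\times\R .
\end{equation}

\subsection{Space-time estimates}

We claim that
\begin{equation}\label{st}
\|\omega\|_{4,4;K}\le C_\theta\delta K^{-5/12},\qquad
K\|\jb{U}\omega^2\|_{1,2;K}\le C_\theta\delta^2\Lambda^{1/2}.
\end{equation}

Let $Z$ be $Q_Kv$ or $K^{-1}U_y$. Let $|I|=K$, and let $\zeta$ be a smooth
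cut-off at scale $K$ which equals $1$ on $I$ and is supported in $2I$. By
Lemma~\ref{lem_comm}, $|Z|+K^{-1}|Z_y|\le C\omega$ and
\[
|(\pa_s-B\pa_y^2)(\zeta Z)|\le C_\theta\mathbf 1_{2I}\jb{U}^2\omega .
\]
By \eqref{small}, $\iint_{I_\theta\times2I}\jb{U}^4\le CK$. So we can divide
$I_\theta$ into $O(K^{2/3})$ intervals $I'$ with
\[
|I'|\le K^{-2/3},\qquad\iint_{I'\times2I}\jb{U}^4\le K^{1/3}.
\]
On each of them,
\[
\|\jb{U}^2\omega\|_{L^{4/3}(I';L^1(2I))}
\le C|I'|^{1/4}K^{1/6}\|\omega\|_{\infty,2;K}\le C_\theta\delta K^{-1/2}.
\]
The $L^8L^4$ estimate in \eqref{stri} now gives
$\iint_{I'\times I}|Z|^4\le C_\theta|I'|^{1/2}\delta^4K^{-2}$. Summing over
$I'$, we get $\|Z\|_{4,4;K}^4\le C_\theta\delta^4K^{-5/3}$. This holds for all
$K\ge R$. Hence \eqref{mink} and $v-U=\sum_lQ_{2^lK}v$ give the first part of
\eqref{st}.

On a unit interval $I_0\subset I$, \eqref{hyp} and \eqref{small} give
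\[
\|P_Rv\|_{L^\infty(I_0)}^3\le C\|P_Rv\|_{L^4(I_0)}^2\|P_Rv\|_{H^1(I_0)}
\le CR^{1/2}\|P_Rv\|_{L^4(I)}^2 .
\]
We also have $\iint_{I_\theta\times I}|P_Rv|^4\le CK$ and $|U-P_Rv|\le C$.
Therefore $\|\jb{U}\|_{6,\infty;K}\le C(RK)^{1/6}$. By H\"older's inequality,
\[
K\|\jb{U}\omega^2\|_{1,2;K}\le C_\theta K(RK)^{1/6}\delta^2K^{-5/6}
=C_\theta\delta^2\Lambda^{1/2}.
\]

\subsection{Low frequencies}

Let $K=R$, so that $\Lambda=R$. Let $\rho$ and $q$ be as in
Section~\ref{sec_mass}, and put $D=\sum_j|U_j|^2|\pa_yU_j|^2$. Since $A$ and $B$
are diagonal, $\rho_y^2+q^2\le CD$. By Lemma~\ref{lem_comm},
\[
U_s=BU_{yy}+g(f(U)+r_0),\qquad U_{ys}=BU_{yyy}+g(f'(U)U_y+r_1),
\]
where $|r_0|+R^{-1}|r_1|\le C\jb{U}\omega^2$. We use $f'=-BH''-G'$, the
skew-symmetry of $B$, and $g'=g^2$, to find
\begin{align*}
\pa_s\bigl(\tfrac12|U_y|^2+gH(U)\bigr)
={}&\pa_y\bigl(U_y\cdot BU_{yy}+g\nabla H(U)\cdot BU_y\bigr)-gU_y\cdot G'(U)U_y\\
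&+gU_y\cdot r_1+g^2\nabla H(U)\cdot(f(U)+r_0)+g^2H(U).
\end{align*}
Multiply by $\eta^2\chi$ and integrate over $[-2,s_1]\times\R$, where
$s_1\in I_\theta$. The terms are estimated as follows.
\begin{itemize}
\item By \eqref{bern}, $\int|\chi'||U_y||U_{yy}|\le C\int\chi|U_y|^2$.
\item By \eqref{hyp} and \eqref{st}, the term with $r_1$ contributes at most
$C_\theta\delta^3R$.
\item The derivative of $\eta^2$ is supported in $[-2,-1]$. By the first part of
\eqref{hyp} and by \eqref{small}, it contributes at most $C\delta^2R$.
\item Since $|U_y|\le CR$, the second flux and the last two terms give
integrands bounded by $C_\theta\eta^2\chi(\rho^3+\rho)$.
\end{itemize}
Put $E(s)=\eta^2\int\chi|U_y|^2dy$. By (c) and \eqref{small} we obtain
\begin{equation}\label{low1}
E(s_1)+c\iint\eta^2\chi D\le C\int_{-2}^{s_1}E\,ds
+(C\delta^2+C_\theta\delta^3)R+C_\theta\mathcal P,
\end{equation}
where
\[
\mathcal P=\int\eta^2\chi\rho^2dy\,\Big|_{s=s_1}+\iint\eta^2\chi\rho^3 .
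\]
By \eqref{mass} and \eqref{om2}, the hypothesis of Lemma~\ref{lem_key} holds on
$I_\theta$ for small $\delta$. Apply \eqref{gn} with $\phi=U$ and with
$\phi=\rho$. Then apply Lemma~\ref{lem_key} with a still smaller $\eps$, and
\eqref{small}. For any $\eps>0$ and $R\ge C_\eps$ this gives
\[
\mathcal P\le\eps E(s_1)+\eps\iint\eta^2\chi D+C_\eps\delta^3R .
\]
We choose $\eps$, depending only on $\theta$, so that the first two terms are
absorbed in \eqref{low1}, and we enlarge $R_0$ accordingly. Gronwall's lemma
yields
\begin{equation}\label{low}
\|P_Rv_y(-\theta^2)\|_{(R)}^2\le(C\delta^2+C_\theta\delta^3)R .
\end{equation}

\subsection{High frequencies}

Let $K\ge R$ and $Y=Q_Kv$. Here we use the second variation of the energy at
$U$,
\[
e=\tfrac12|Y_y|^2+\tfrac g2\,Y\cdot SY,\qquad S=H''(U).
\]
By Lemma~\ref{lem_comm} we have $K|Y|+|Y_y|+|U_y|\le CK\omega$ and
\begin{gather*}
Y_{ys}=BY_{yyy}+gf'(U)Y_y+O(gK\jb{U}\omega^2),\\
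Y_s=BY_{yy}+O(g\jb{U}^2\omega),\qquad U_s=BU_{yy}+O(g\jb{U}^3).
\end{gather*}
In $\pa_s(\frac12Y\cdot SY)$ two terms contain second derivatives. We write them as
\begin{align*}
SY\cdot BY_{yy}&=\pa_y(SY\cdot BY_y)+Y_y\cdot BSY_y+O(|U||U_y||Y||Y_y|),\\
\tfrac12H'''(U)[BU_{yy},Y,Y]&=\tfrac12\pa_y\bigl(H'''(U)[BU_y,Y,Y]\bigr)
+O\bigl(|U_y|^2|Y|^2+|U||U_y||Y||Y_y|\bigr).
\end{align*}
Since $f'(U)+BS=-G'(U)$, we arrive at
\[
e_s=\pa_y(Y_y\cdot BY_{yy}+\mathcal F)-gY_y\cdot G'(U)Y_y+\mathcal R,
\]
where
\[
K^{-1}|\mathcal F|+|\mathcal R|\le C_\theta\bigl(K\jb{U}\omega^2|Y_y|
+K^2\omega^4+|U|^4\omega^2+\omega^2\bigr).
\]
By \eqref{hyp}, \eqref{small}, \eqref{om2} and \eqref{st}, the integrals of
these four terms against $\chi$ over $I_\theta\times\R$ are at most $C_\theta$
times
\[
\delta^3\Lambda,\qquad\delta^4K^{1/3},\qquad\delta^5\Lambda,\qquad\delta^2K^{-1},
\]
respectively. Each of these is at most $\delta^3\Lambda$. Likewise
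$g\int\chi|Y\cdot SY|\,dy\le C_\theta\delta^5\Lambda$ at every time. The term
with $G'$ has a good sign by (c). We integrate from $s=-1$ and use \eqref{bern}
and the first part of \eqref{hyp}:
\[
\int\chi|Y_y(s_1)|^2dy\le(C\delta^2+C_\theta\delta^3)\Lambda
+C\int_{-1}^{s_1}\!\!\int\chi|Y_y|^2dy\,ds .
\]
By Gronwall's lemma,
$\|Q_Kv_y(-\theta^2)\|_{(K)}^2\le(C\delta^2+C_\theta\delta^3)R^{1/3}K^{2/3}$.
Together with \eqref{low}, this proves \eqref{goal} and
Proposition~\ref{prp}.\qed

%==================================================================
\section{Proof of the main theorems}\label{sec_proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $C_1\ge1$ be the constant in \eqref{nR}. Apply Proposition~\ref{prp} with
$\eps_1=1/(2C_1)$ and a small universal $\delta$. On $[1,\Theta_1]$ the
$H^1$-norm of $V(t)$ is bounded in terms of $\|\varphi\|_{H^{0,1}}$. By
\eqref{nR} we can therefore choose $R=2^nR_0$ so that $[V(t)]_R\le\delta/2$ on
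$[1,\Theta_1]$. This is the only place where the size of the data enters.

The function $t\mapsto[V(t)]_R$ is continuous. By Proposition~\ref{prp} it never
reaches $\delta$, and it is at most $\eps_1\delta$ for $t\ge\Theta_1$. If
$n\ge1$, it follows that $[V(t)]_{R/2}\le\delta$ for $t\ge\Theta_1$. After $n$
such steps we have
\begin{equation}\label{univ}
[V(t)]_{R_0}\le\delta\qquad(t\ge T_0:=\Theta_1^n).
\end{equation}
By \eqref{ninf} with $K=R_0/|h|$, this implies
\begin{equation}\label{hold}
|V(t,\xi+h)-V(t,\xi)|\le C|h|^{1/6}\qquad(|h|\le1,\ t\ge T_0).
\end{equation}

Next, rescale a given time $t\ge\Theta T_0$ to $1$. By \eqref{univ}, \eqref{nR}
and \eqref{ndil}, the rescaled solution satisfies $[v(s)]_R\le C\delta\le1$ on
$[-\Theta,-1]$ for all $R\ge R_0$. We apply Lemma~\ref{lem_mean} with $\theta=1$,
and \eqref{n2}. For each $\mu>0$ we obtain $R_\mu$ and $\Theta_\mu\ge1$,
independent of $\varphi$, such that
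\begin{equation}\label{dens}
\|V(t)\|_{(R)}^2\le\mu R\qquad(R\ge R_\mu,\ t\ge\Theta_\mu T_0).
\end{equation}
Take $\mu=1/2$ and $T=\Theta_{1/2}T_0$. Then \eqref{hold} and \eqref{dens} give
$\|V(t)\|_{L^\infty}\le C_*$ for $t\ge T$.\qed

\subsection{Proof of Theorem \ref{thm2}}

The argument follows the pattern of the $\eps$-regularity theorems of parabolic
theory \cite{CKN,GK}. Let $t_0\ge T$ and $y_0\in\R$, and replace $v$ by
$v(s/t_0,\,y_0+y/\sqrt{t_0})$. Put $\sigma=7/12$. For $-1\le s<0$ and $K\ge1$ we
then have
\begin{gather}
|v|\le C,\qquad|v(s,y+h)-v(s,y)|\le C\bigl(|h|/|s|^{1/2}\bigr)^{1/6},\label{u1}\\
\|Q_Kv(s)\|_{(1)}\le CK^{-\sigma}\bigl(1+(K|s|)^{-\sigma}\bigr).\label{u2}
\end{gather}
Only \eqref{u2} needs proof. By \eqref{univ} and the boundedness of $V$, we have
$\|Q_{K'}V\|_{(K')}\le C(K')^{-2/3}$ for all $K'>0$. With $K'=K|s|^{1/2}$,
\eqref{cover} gives
\[
\|Q_Kv\|_{(1)}=|s|^{1/4}\|Q_{K'}V\|_{(|s|^{-1/2})}
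\le CK^{-\sigma}(K|s|)^{-1/12}\bigl(1+(K|s|)^{-1/2}\bigr),
\]
which implies \eqref{u2}.

\begin{lem}\label{lem_eps}
There are universal constants $c_*>0$ and $L\ge1$ with the following property.
If a solution of \eqref{veq} satisfies \eqref{u1}, \eqref{u2} and
$|v(-1,y)|\le c_*$ for $|y|\le L$, then
\[
|v(s,y)|\le C\bigl(1+\log(1/|s|)\bigr)^{-1/2}\qquad(-1\le s<0,\ |y|\le1).
\]
\end{lem}

\begin{proof}
Put $\gamma=1/48$ and
$\mathcal D(s_1)=\{(s,y):-1\le s\le s_1,\ |y|\le1+|s|^\gamma\}$.

\emph{Step 1.} We find a universal $\eps>0$ such that, if $|v|\le\eps$ on
$\mathcal D(s_1)$ and on $[-1,-\frac12]\times[-3,3]$, then
\begin{equation}\label{osc}
\mathrm{osc}(s,y)\le C|s|^\gamma\quad\text{on }\mathcal D(s_1).
\end{equation}
Let $0<\kappa\le1$ and $s\ge-1/2$. Mollifying \eqref{veq} at the scale
$\kappa^{1/4}|s|^{1/2}$ and using \eqref{u1}, we get
$|v(s,y)-v((1+\kappa)s,y)|\le C\kappa^{1/24}$. Choose $\kappa$ so that this is at
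most $\eps$. Let $\zeta_0$ be smooth and non-increasing, equal to $1$ on
$(-\infty,1]$ and to $0$ on $[(1+\kappa)^\gamma,\infty)$. Put
\[
\zeta(s,y)=\zeta_0\bigl((|y|-1)/|s|^\gamma\bigr).
\]
Then $\zeta=1$ on $\mathcal D(s_1)$, $\zeta_s\le0$ and
$|\zeta_y|\le C_\eps|s|^{-\gamma}$. For $s\le s_1$, the support of
$\zeta(s,\cdot)$ lies in $[-3,3]$, and $|v|\le2\eps$ on it.

Let $\mathcal B=B^\sigma_{2,\infty}$, with the equivalent norms
\[
\|\phi\|_{L^2}+\sup_{K\ge1}K^\sigma\|Q_K\phi\|_{L^2}
\quad\text{and}\quad
\|\phi\|_{L^2}+\sup_{0<|h|\le1}|h|^{-\sigma}\|\Delta_h\phi\|_{L^2},
\]
where $\Delta_h\phi=\phi(\cdot+h)-\phi$. Put
$n(s)=\sup_{K\ge1}K^\sigma\|\zeta Q_Kv\|_{L^2}$. We have
$\|\Delta_h\zeta\|_{L^2}\le C_\eps|s|^{-\gamma}|h|$, and hence
$\|[Q_K,\zeta]\phi\|_{L^2}\le C_\eps|s|^{-\gamma}K^{-1}\|\phi\|_{L^\infty}$.
Also
\[
|\Delta_h(\zeta f(v))|\le C\eps^2|\Delta_h(\zeta v)|+C|\Delta_h\zeta| .
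\]
Indeed, this is clear if $\zeta$ vanishes at one of the two points, and
otherwise $|v|\le2\eps$ at both. It follows that
\[
\|\zeta v\|_{\mathcal B}\le Cn+C_\eps|s|^{-\gamma},\qquad
K^\sigma\|\zeta Q_Kf(v)\|_{L^2}\le C\eps^2n+C_\eps|s|^{-\gamma}.
\]
Since $\zeta_s\le0$, the equation gives
\[
\frac d{ds}\|\zeta Q_Kv\|_{L^2}\le C_\eps|s|^{-\gamma}K\|Q_Kv\|_{(1)}
+g\|\zeta Q_Kf(v)\|_{L^2}.
\]
For $s\le-1/K$, \eqref{u2} gives $K^\sigma\|\zeta Q_Kv\|_{L^2}\le C$ directly.
For later $s$ we integrate from $-1/K$, noting that
$\int_{-1/K}^0K\|Q_Kv\|_{(1)}ds\le CK^{-\sigma}$ by \eqref{u2}. Thus
\[
n(s)\le C_\eps|s|^{-\gamma}+C\eps^2\int_{-1}^s\frac{n(s')}{|s'|}\,ds' .
\]
Fix $\eps$ with $C\eps^2\le\gamma/2$. Then $n\le C|s|^{-\gamma}$. The embedding
$\mathcal B\subset C^{1/12}$ and the bound on $\zeta_y$ give
$\mathrm{osc}\le C|s|^{1/24-\gamma}$ on $\mathcal D(s_1)$, which is \eqref{osc}.

\emph{Step 2.} Let $s_*\in(-\frac12,0)$. Under the hypothesis of Step~1,
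Lemma~\ref{lem_ray} and \eqref{osc} give
\[
|v(s,y)|\le C\bigl(|v(s_*,y)|+|s_*|^\gamma\bigr)
\qquad\text{for }(s,y)\in\mathcal D(s_1),\ s\ge s_* .
\]
Fix $s_*$ and $\eps'\le\eps/2$ with $C(\eps'+|s_*|^\gamma)\le\eps/2$. Suppose
that
\begin{equation}\label{window}
|v|\le\eps'\quad\text{on }[-1,s_*]\times[-3,3].
\end{equation}
By continuity, the hypothesis of Step~1 then holds for all $s_1<0$. For
$|y|\le1$ we get $d\nu/d\tau\le-c\nu^3+Ce^{-\gamma\tau}$. Comparison with a large
multiple of $(1+\tau)^{-1/2}$ gives the assertion.

\emph{Step 3.} It remains to obtain \eqref{window}. Let $\chi=\jb{y/K}^{-2}$.
Since $|f(v)|\le C|v|$, on $[-1,s_*]$ we have
$\frac d{ds}\int\chi|P_Kv|^2\le C\int\chi|v|^2$. By \eqref{cover} and
\eqref{u2}, we also have $\|v-P_Kv\|_{(K)}\le CK^{-1/12}$ there. Gronwall's lemma
gives
\[
\int\chi|v(s)|^2\le C\int\chi|v(-1)|^2+CK^{-1/6}
\le C\bigl(Kc_*^2+K^2L^{-1}+K^{-1/6}\bigr).
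\]
Choose $K$ large, and then $c_*$ small and $L$ large. The H\"older bound in
\eqref{u1} now gives \eqref{window}.
\end{proof}

We return to the original solution. Define $\Sigma$ to be the set of $y$ for
which the inequality in (2) holds for all $t\ge T$. It is closed. It is also
bounded, because $u(T,x)\to0$ as $|x|\to\infty$.

If $y_0\notin\Sigma$, then Lemma~\ref{lem_eps} applies for some $t_0\ge T$, and
\begin{equation}\label{reg}
|u(t,ty)|\le Ct^{-1/2}\bigl(1+\log(t/t_0)\bigr)^{-1/2}
\qquad(t\ge t_0,\ |y-y_0|\le t_0^{-1/2}).
\end{equation}
For large $|y_0|$ we can take $t_0=T$. The remaining part of $\Gamma$ is
compact, so (1) follows.

To estimate the dimension, take $\mu$ small and an integer $R\ge R_\mu$ large,
both universal. Let $t_0\ge\max\{T,\Theta_\mu T_0\}$. By \eqref{hold}, each point
where $|V(t_0)|\ge c_*$ contributes a fixed positive amount to $\int|V(t_0)|^2$
within distance $1$. So by \eqref{dens}, every interval of length $R$ contains
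an interval of length $2L$ on which $|V(t_0)|<c_*$. By Lemma~\ref{lem_eps}, every
$y$-interval of length $Rt_0^{-1/2}$ therefore contains an open interval of
length $2t_0^{-1/2}$ on which \eqref{reg} holds. That open interval misses
$\Sigma$. Hence, when a sufficiently short interval is divided into $R$ equal
parts, at least one part misses $\Sigma$. Iterating, we find
$\dim_H\Sigma\le\log(R-1)/\log R<1$.\qed

\subsection{Proof of Theorem \ref{thm3}}

The following lemma is proved in the appendix.

\begin{lem}\label{lem_profile}
For every sufficiently small $a>0$ there are $b>0$ and a smooth even solution of
\begin{equation}\label{ode}
\Psi''+2ibr\Psi'-\Psi+(1+ia)|\Psi|^2\Psi=0\qquad(r\in\R)
\end{equation}
such that $\Psi(r)\to0$ and $r\Psi'(r)\to0$ as $r\to\infty$. As $a\to0$, we have
$b/a\to4/3$, and both $|\Psi(0)|$ and $\|\Psi\|_{L^\infty}$ tend to $\sqrt2$.
\end{lem}

Put $\Omega=1/(4b)$ and
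$\Phi(\xi)=(\Omega/|\re\lambda|)^{1/2}\Psi(\sqrt{2\Omega}\,\xi)$. Then
$|\im\lambda|\,\|\Phi\|_{L^\infty}^2=\frac a{4b}\|\Psi\|_{L^\infty}^2\to3/8$. If
we write $V(t,\xi)=e^{i\Omega\tau}W(\tau,\xi)$ with $\tau=\log t$, then
\eqref{veq} becomes
\begin{equation}\label{Weq}
W_\tau=\tfrac i2W_{\xi\xi}-\tfrac12\xi W_\xi-i\Omega W+f(W),
\end{equation}
and $\Phi$ is a stationary solution. It suffices to find a solution with
$W(0)\in C_c^\infty$ and $\|W(\tau)-\Phi\|_{L^\infty}\to0$, and then to shift $t$
by $1$. We use the familiar method of stability up to finitely many modes; see
\cite{MZ} for the topological argument and \cite{Li} for self-similar blow-up in
Schr\"odinger equations.

\medskip
\emph{The linearized flow.} Let $X=\{h\in H^1_{\rm loc}:h'\in L^2\}$, with
$\|h\|_X^2=|h(0)|^2+\|h'\|_{L^2}^2$. The space $C_c^\infty$ is dense in $X$. We
have $|h(\xi)|\le C\jb{\xi}^{1/2}\|h\|_X$, and Hardy's inequality gives
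$\|h/\jb{\xi}\|_{L^2}\le C\|h\|_X$. The linear part of \eqref{Weq} generates the
strongly continuous semigroup
\[
S_0(\tau)h(\xi)=e^{-i\Omega\tau}
\bigl(e^{\frac i2(1-e^{-\tau})\pa^2}h\bigr)(e^{-\tau/2}\xi)
\]
on $X$; note that $e^{is\pa^2}-1$ maps $X$ into $H^1$. It satisfies
$\|(S_0(\tau)h)'\|_{L^2}=e^{-\tau/4}\|h'\|_{L^2}$. Hence $S_0(1)$ is the sum of
an operator of finite rank and one of norm $e^{-1/4}$. Since
$|\Phi'|\le C/\jb{\xi}$, multiplication by $f'(\Phi)$ is bounded on $X$. So the
linearization of \eqref{Weq} at $\Phi$ generates a semigroup $S$ on $X$, and
\[
S(1)-S_0(1)=\int_0^1S(1-\tau)f'(\Phi)S_0(\tau)\,d\tau .
\]

This difference is compact. Indeed, let $h_n\to0$ weakly in $X$. For each
$\tau$, $S_0(\tau)h_n\to0$ locally uniformly. The free Schr\"odinger flow maps
$L^2$ boundedly into $L^2([0,1];H^{1/2}_{\rm loc})$ by local smoothing
\cite{CS}, and hence compactly into $L^2_{\rm loc}([0,1]\times\R)$. Therefore
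$(S_0(\tau)h_n)'\to0$ in the latter space. Since $\Phi$ and $\jb{\xi}\Phi'$ vanish
at infinity, it follows that $f'(\Phi)S_0(\tau)h_n\to0$ in $L^1(0,1;X)$.

Thus the complexification of $S(1)$ has essential spectral radius at most
$e^{-1/4}$. Choose $\gamma\in(0,1/4)$ so that it has no spectrum on the circle of
radius $e^{-\gamma}$. Let $\Pi$ be the spectral projection for the exterior of
this circle. It is real, it commutes with $S(\tau)$, and its range $X_u$ is
finite dimensional. There are $\gamma_-<\gamma<\gamma_+$ and a Euclidean
structure on $X_u$ such that
\[
\|S(\tau)(1-\Pi)\|\le Ce^{-\gamma_+\tau},\qquad
S(\tau)|_{X_u}=e^{\tau\mathcal L},\quad d\cdot\mathcal Ld\ge-\gamma_-|d|^2 .
\]
By density, $\Pi$ has a linear right inverse $\mathcal E:X_u\to C_c^\infty$.

\medskip
\emph{The nonlinear flow.} We choose $\eps$ small, then $Z$ large, then $\delta$
small. By cutting off $\Phi$ we find $\Phi_*\in C_c^\infty$ with
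$\|\Phi_*-\Phi\|_{X\cap L^\infty}\le\delta$. For $d\in X_u$ with $|d|\le\delta$,
let $W$ be the solution of \eqref{Weq} with
\[
W(0)=\Phi_*+\mathcal E\bigl(d-\Pi(\Phi_*-\Phi)\bigr)\in C_c^\infty .
\]
It is global, and $W(\tau)\in H^1$ depends continuously on $(\tau,d)$. Put
$h=W-\Phi$. Then $\Pi h(0)=d$, $\|h(0)\|_{X\cap L^\infty}\le C\delta$, and
\[
h(\tau)=S(\tau)h(0)+\int_0^\tau S(\tau-\tau')\mathcal N(h(\tau'))\,d\tau',
\]
where $\mathcal N(h)=f(\Phi+h)-f(\Phi)-f'(\Phi)h$. By Hardy's inequality,
$\|\mathcal N(h)\|_X\le C\|h\|_{L^\infty}\|h\|_X$ if $\|h\|_{L^\infty}\le1$.

Suppose that $|\Pi h|\le\delta e^{-\gamma\tau}$ and $\|h\|_{L^\infty}\le\eps$ on
$[0,\tau_1]$. The formula for $(1-\Pi)h$ and Gronwall's lemma give
\begin{equation}\label{hX}
\|h(\tau)\|_X\le C\delta e^{-\gamma\tau}\quad\text{on }[0,\tau_1].
\end{equation}
In particular $|h|\le CZ^{1/2}\delta$ for $|\xi|\le Z$. For $|\xi|\ge Z$ we use
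the damping. The rays $y=\mathrm{const}$ are the curves $\xi(\tau)=ye^{\tau/2}$,
and along them
\begin{equation}\label{osc2}
\mathrm{osc}\le C\bigl(\delta e^{-\gamma\tau}+\jb{\xi(\tau)}^{-1}\bigr).
\end{equation}
Follow a ray backwards until it meets $|\xi|=Z$ or $\tau=0$.
Lemma~\ref{lem_ray} gives
\[
|W(\tau,\xi)|\le C\Bigl(\sup_{|\xi'|\ge Z}|\Phi(\xi')|+Z^{-1}+Z^{1/2}\delta\Bigr)
\qquad(|\xi|\ge Z).
\]
Hence $\|h\|_{L^\infty}\le\eps/2$ on $[0,\tau_1]$. By continuity, the condition
$|\Pi h|\le\delta e^{-\gamma\tau}$ on $[0,\tau_1]$ alone implies both
$\|h\|_{L^\infty}\le\eps$ and \eqref{hX}.

At the first time when $|\Pi h|=\delta e^{-\gamma\tau}$, we therefore have
\[
\frac12\frac d{d\tau}\bigl(e^{2\gamma\tau}|\Pi h|^2\bigr)
\ge(\gamma-\gamma_--C\eps)\delta^2>0 .
\]
Suppose that this time $\tau(d)$ were finite for every $d$. It would then be
continuous in $d$, and $d\mapsto e^{\gamma\tau(d)}\Pi h(\tau(d))$ would retract
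the ball $|d|\le\delta$ onto its boundary. This is impossible. So for some $d$,
\eqref{hX} and $\|h\|_{L^\infty}\le\eps$ hold for all $\tau\ge0$.

For this $d$, $W(\tau)\to\Phi$ locally uniformly. Now let $Z$ be arbitrarily
large and $|\xi|\ge Z$. On the ray through $(\tau,\xi)$ we have
$|\xi(\tau')|\ge Z^{1/2}$ for $\tau-\log Z\le\tau'\le\tau$. Lemma~\ref{lem_ray}
and \eqref{osc2} on this time interval give
\[
\limsup_{\tau\to\infty}\sup_{|\xi|\ge Z}|W(\tau,\xi)|
\le C(\log Z)^{-1/2}+CZ^{-1/6}.
\]
Therefore $\|W(\tau)-\Phi\|_{L^\infty}\to0$.\qed

%==================================================================
\appendix
\section{Proof of Lemma \ref{lem_profile}}

Profiles bifurcating from a soliton were constructed for slightly supercritical
conservative equations in \cite{BMR}, by matched asymptotics. Here a
monotonicity formula allows us to avoid any analysis of the turning point
$r=1/b$.

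Let $S_\sigma(r)=\sqrt2\sech(r-\sigma)$, which solves $S''-S+S^3=0$. Fix $C_1$
so that
\[
\frac2{C_1}\le\frac{\int_0^\infty S_\sigma^4}{\int_0^\infty S_\sigma^2}
\le\frac{C_1}2\qquad(|\sigma|\le1).
\]
Let $b\in[a/C_1,C_1a]$ and $r_1=10\log(1/a)$. In this appendix $C$ is an
absolute constant, and $o(1)$ refers to $a\to0$, uniformly in all other
parameters.

For $r\ge r_1$ we replace $|\Psi|^2$ in \eqref{ode} by $\vartheta(|\Psi|^2)$.
Here $\vartheta(\rho)=a^2\vartheta_0(\rho/a^2)$, and $\vartheta_0$ is smooth,
non-decreasing, equal to the identity on $[0,1]$ and constant on $[2,\infty)$.
The modified nonlinearity has Lipschitz constant $O(a^2)$.

Put $\psi=e^{ibr^2/2}\Psi$ and $\psi_\pm=(\psi\pm\psi')/2$. Then
\begin{equation}\label{pm}
\psi''=(1+\Lambda)\psi,\qquad\psi_\pm'=\pm\psi_\pm\pm\tfrac12\Lambda\psi,\qquad
\Lambda=ib-b^2r^2-(1+ia)|\psi|^2,
\end{equation}
with the same modification for $r\ge r_1$.

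\medskip
\emph{Step 1: the exterior problem.} Fix $\ell\ge2r_1$. For $\alpha>0$, solve the
modified equation on $[r_1,\ell]$ with $\Psi(\ell)=\alpha$ and $\Psi'(\ell)=0$.
Let
\[
\mathcal G=\im(\overline{\Psi'}\Psi'')+br|\Psi'|^2 .
\]
Differentiating the equation, we find
$\mathcal G'=(-b+O(a^2))|\Psi'|^2\le-\frac b2|\Psi'|^2$. The equation itself
gives $\mathcal G\le2|\Psi||\Psi'|-br|\Psi'|^2$. Since $\mathcal G(\ell)=0$, we
obtain
\begin{equation}\label{cone}
br|\Psi'(r)|^2+\frac b2\int_r^\ell|\Psi'|^2\le2|\Psi(r)||\Psi'(r)|
\qquad(r_1\le r\le\ell).
\end{equation}

We claim that $|\psi_+(r_1)|<|\psi_-(r_1)|$. Suppose not. Then
$\psi_+(r_1)\ne0$, since the solution is non-trivial. On $[r_1,2r_1]$ we have
$|\Lambda|\le Ca$, so $|\psi_+|^2-|\psi_-|^2$ is non-decreasing by \eqref{pm}. It
follows that $(|\psi_+|^2)'\ge|\psi_+|^2$ there, and so
\[
\int_{r_1}^{2r_1}|\psi_+|^2\ge(a^{-10}-1)|\psi_+(r_1)|^2 .
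\]
On the other hand, \eqref{cone} at $r_1$ gives
$\int_{r_1}^\ell|\Psi'|^2\le Ca^{-1}|\psi_+(r_1)|^2$. This bounds the left-hand
side by $Cr_1^2a^{-1}|\psi_+(r_1)|^2$, a contradiction for small $a$.

\medskip
\emph{Step 2: the interior problem.} Define $\sigma_0(\alpha,b)$ by
$|\psi_-(r_1)|=2\sqrt2\,e^{\sigma_0-r_1}$. It is continuous. For fixed $\ell$,
it tends to $-\infty$ as $\alpha\to0$ and to $+\infty$ as $\alpha\to\infty$,
uniformly in $b$. Let $\sigma$ be the point of $[-1,1]$ nearest to $\sigma_0$.
Multiply the Cauchy data at $r_1$ by the complex number which makes
$\psi_-(r_1)=2\sqrt2\,e^{\sigma-r_1}$. Solve \eqref{pm} backwards on $[0,r_1]$
with these data, and call the solution $\tilde\psi$.

Put
\[
\zeta_\pm=e^r\bigl(\tilde\psi_\pm-\tfrac12(S_\sigma\pm S_\sigma')\bigr),\qquad
\zeta=|\zeta_+|+|\zeta_-| .
\]
Then $|\zeta_-(r_1)|\le Ce^{-2r_1}$, and $|\zeta_+(r_1)|\le8$ by the claim. As
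long as $\zeta\le9$, \eqref{pm} gives
\[
|\zeta_-'|+|\zeta_+'-2\zeta_+|\le C(a+e^{-2r}\zeta).
\]
Hence
\[
\zeta(r)\le8e^{-2(r_1-r)}+Car_1+C\int_r^{r_1}e^{-2r'}\zeta(r')\,dr' ,
\]
and Gronwall's lemma yields $\zeta(r)\le8e^{-2(r_1-r)}+Car_1<9$. So
$\tilde\psi$ exists on all of $[0,r_1]$, and there
\begin{equation}\label{close}
|\tilde\psi|+|\tilde\psi'|\le Ce^{-r},\qquad
|\tilde\psi-S_\sigma|+|\tilde\psi'-S_\sigma'|=o(1).
\end{equation}

\medskip
\emph{Step 3: matching at the origin.} Let
$\mathcal K(\alpha,b)=\overline{\tilde\psi(0)}\,\tilde\psi'(0)$. By \eqref{pm},
$\bigl(\im\overline{\tilde\psi}\tilde\psi'\bigr)'=b|\tilde\psi|^2-a|\tilde\psi|^4$.
So \eqref{close} gives
\[
\re\mathcal K=S_\sigma(0)S_\sigma'(0)+o(1),\qquad
\frac1a\im\mathcal K=\int_0^\infty S_\sigma^4-\frac ba\int_0^\infty S_\sigma^2+o(1).
\]
Thus $\re\mathcal K<0$ for small $\alpha$ and $\re\mathcal K>0$ for large
$\alpha$. Also $\im\mathcal K>0$ for $b=a/C_1$ and $\im\mathcal K<0$ for
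$b=C_1a$. By the Poincar\'e--Miranda theorem, $\mathcal K$ has a zero. At this
zero,
\[
\tilde\psi'(0)=0,\qquad\sigma=o(1),\qquad
\frac ba=\frac{\int_0^\infty S_0^4}{\int_0^\infty S_0^2}+o(1)=\frac43+o(1).
\]
In particular $\sigma=\sigma_0$, so the multiplier in Step~2 has modulus one. By
gauge invariance the two pieces join to a solution on $[0,\ell]$ with
$\Psi'(0)=0$.

Let $\ell\to\infty$ along a sequence for which $\Psi(0)$, $\sigma$ and $b$
converge. We obtain a solution of the modified equation on $[0,\infty)$ which
satisfies $\Psi'(0)=0$, \eqref{close}, and \eqref{cone} with $\ell=\infty$. In
particular,
\begin{equation}\label{der}
|\Psi'|\le\frac{2|\Psi|}{br}\qquad(r\ge r_1).
\end{equation}

\medskip
\emph{Step 4: removal of the modification.} By \eqref{close} and \eqref{cone},
$|\Psi(r_1)|\le Ca^{10}$ and $\int_{r_1}^\infty|\Psi'|^2\le Ca^{19}$. Hence
$\rho:=|\Psi|^2\le Ca^{17}$ on $[r_1,a^{-2}]$. For $r\ge a^{-2}$ put
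\[
k=\im(\overline\Psi\Psi'),\qquad\tilde\rho=\rho+\frac k{br}.
\]
By \eqref{der}, $|k|\le2\rho/(br)$, so $\tilde\rho=(1+O(a^2))\rho$. The equation
gives $k'+br\rho'=-a\vartheta(\rho)\rho$, and therefore
\[
\tilde\rho'+\frac{a\,\vartheta(\rho)\rho}{br}=-\frac k{br^2}
=O\Bigl(\frac{\tilde\rho}{b^2r^3}\Bigr).
\]
Since $\int_{a^{-2}}^\infty b^{-2}r^{-3}dr=O(a^2)$, we get
$\rho\le Ca^{17}\le a^2$ on $[r_1,\infty)$. So the modification is inactive, and
the even extension of $\Psi$ solves \eqref{ode}. The last display also shows that
$\tilde\rho$ has a limit at infinity and that $\int^\infty\rho^2r^{-1}dr<\infty$.
Hence $\Psi\to0$, and $r\Psi'\to0$ by \eqref{der}. The limits of $|\Psi(0)|$ and
$\|\Psi\|_{L^\infty}$ follow from \eqref{close} and $\sigma=o(1)$.\qed

%==================================================================
\end{document}
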